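\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Search}{\textsc{Search}}

\title{Diameter Computation within Split Graphs\\ by Sorting and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{How much machinery does it take to compute the diameter of a split graph whose neighbourhoods are unions of few intervals?}
Suppose that the clique of an $n$-vertex $m$-edge split graph comes with an ordering in which every vertex of the stable set sees at most $k$ intervals.
Ducoffe, Habib and Viennot proved that the diameter can then be found in time $\cO(m+k^22^{\cO(k)}n^{1+\epsilon})$ for every $\epsilon>0$, and that a subquadratic algorithm for $k=\omega(\log n)$ would refute the Strong Exponential-Time Hypothesis.
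Their algorithm combines $2k$-dimensional range trees with a case analysis of the ways in which two unions of intervals can meet.
We give a short proof of their theorem that uses neither ingredient.
The algorithm is a single recursion: sort the sets by an endpoint of their first interval, cut the list in the middle, and make four recursive calls.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are connected, with $n\ge2$ vertices and $m$ edges, and logarithms are in base two.
A running time is \emph{quasi linear} if it is $\cO(m^{1+\epsilon})$ for every $\epsilon>0$.
A \emph{split graph} $G=(K\cup S,E)$ has its vertices partitioned into a clique $K$ and a stable set $S$.
Following~\cite{DHV21}, we call $G$ \emph{$k$-clique-interval} if $K$ has a total ordering in which $N(v)$ is a union of at most $k$ intervals for every $v\in S$.
Such an ordering is a \emph{$k$-clique-interval ordering}.

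It is well known that the diameter problem on split graphs is a problem about disjoint sets.

\begin{obs}\label{obs:disjoint}
A non-complete split graph has diameter three if $N(v)\cap N(w)=\emptyset$ for some $v,w\in S$, and diameter two otherwise.
\end{obs}

\begin{proof}
By connectivity, every vertex of $S$ has a neighbour in $K$.
So all distances are at most three, and distances from a vertex of $K$ are at most two.
Two distinct vertices of $S$ are at distance two exactly when they share a neighbour.
Finally, $N(v)\cap N(w)=\emptyset$ forces $v\ne w$, because $N(v)\neq\emptyset$.
\end{proof}

Two hypotheses are used to explain why disjoint sets are hard to find in general.
The \emph{Orthogonal Vectors} (OV) problem asks whether two lists of $p$ subsets of a universe $U$ contain a disjoint pair, with one set from each list.
The \emph{OV conjecture} says that there is no $\gamma>0$ such that, for every constant $c$, the instances with $|U|\le c\log p$ can be solved in time $\cO(p^{2-\gamma})$.
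The \emph{Strong Exponential-Time Hypothesis} (SETH) says that there is no $\gamma>0$ such that, for every $q$, the satisfiability of $q$-CNF formulas on $t$ variables can be decided in time $\cO(2^{(1-\gamma)t})$.

\paragraph{Related work.}
The theorem that we reprove is the main result of Ducoffe, Habib and Viennot~\cite[Theorem~2]{DHV21}, and we know of no other published proof.
They turn every vertex of $S$ into a point in dimension $2k$ and count, for each $v\in S$, the neighbourhoods that meet $N(v)$.
To count nothing twice, they classify these neighbourhoods by the first two intervals that meet, and they cut each of the $k^2$ classes into up to $3\cdot2^{2k-2}$ boxes.
Every box is then a query to a range tree, whose cost is bounded by a result of Bringmann, Husfeldt and Magnusson~\cite{BHM20}.
Range trees had been applied to the diameter problem by Abboud, Vassilevska Williams and Wang~\cite{AVW16}.

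The closest ancestor of our algorithm is Bentley's multidimensional divide-and-conquer~\cite{Ben80}, in the form used by Chan~\cite{Cha08} to find dominating pairs among points in dimension $d$.
That method splits the points at a median, recurses on both halves, and drops one coordinate for the pairs that cross the cut.
We borrow this scheme, and also Chan's way of bounding its cost by $2^{\cO(d)}n^{1+\epsilon}$.
Cardinal and Yuditsky~\cite{CY25} apply the scheme to any relation defined by constantly many linear inequalities, by writing it in disjunctive normal form and handling each term as a dominance problem.
This covers the disjointness of two unions of $k$ intervals when $k$ is fixed.

The lower bound comes from reductions of Williams~\cite{Wil05}, Roditty and Vassilevska Williams~\cite{RV13}, and Borassi, Crescenzi and Habib~\cite{BCH16}.
Refutations of SETH were announced in October 2026; see Chukhin~\cite{Chu26} for references and for the status of the OV conjecture, which he reports as still open.
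We therefore state the lower bound as an implication, for both hypotheses.

\paragraph{Our results.}
We prove both halves of the theorem (Theorem~\ref{thm:main}).
\begin{itemize}
\item For the upper bound, we look for a disjoint pair directly, so there is no counting and no need to avoid repetitions.
To test two sets for disjointness, one can merge their lists of intervals, repeatedly discarding the first interval of one list when it lies before the whole other list.
We perform this merge on all pairs at once, using median cuts to find large groups of pairs that take the same step.
Unlike the approaches above, this needs no enumeration of the relative positions of the intervals, and no range-searching or dominance subroutine.
Sorting is the only tool.
\item For the lower bound we claim no novelty.
We write out the classical reduction, which is short.
The only result quoted without proof is the sparsification lemma, and it serves only to pass from OV to SETH.
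\end{itemize}

\section{A recursive algorithm in quasi linear time}\label{sec:algo}

\begin{theorem}\label{thm:main}
Given a split graph $G$ with a $k$-clique-interval ordering, one deterministic algorithm computes the diameter of $G$ in time
\[
\cO\bigl(m+(6/\epsilon)^{2k}\,n^{1+\epsilon}\log n\bigr)\qquad\text{for all }0<\epsilon\le1,
\]
where the hidden constant is absolute.
In particular, the time is $\cO(m+2^{\cO(k)}n^{1+\epsilon})$ for every fixed $\epsilon>0$, and it is quasi linear when $k=o(\log n)$.

Conversely, let $k(n)=\omega(\log n)$ and $0<\delta<1$.
If the diameter of $n$-vertex $k(n)$-clique-interval split graphs can be computed in time $\cO((n+m)^{2-\delta})$, even with the ordering given, then the OV conjecture and SETH are both false.
\end{theorem}

We first solve the underlying problem on sets of integers, and then return to graphs.

\subsection{Finding a disjoint pair}\label{sec:search}

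We store a finite set $X$ of integers as the linked list of its maximal intervals, from left to right.
If $X\neq\emptyset$, let $[\ell(X),r(X)]$ be its first interval, and let $X'$ be $X$ without this interval.
Put $\ell(\emptyset)=+\infty$ and $r(\emptyset)=-\infty$.
Call an ordered pair $(A,B)$ \emph{good} if $A\cap B=\emptyset$ and $r(A)<\ell(B)$.
Of two disjoint intervals, one lies before the other, and so
\begin{equation}\label{eq:good}
A\cap B=\emptyset\quad\Longleftrightarrow\quad (A,B)\text{ is good or }(B,A)\text{ is good.}
\end{equation}
By our conventions, this also holds when $A$ or $B$ is empty.

The following procedure takes two lists $\cA,\cB$ of sets, with repetitions allowed, and looks for a good pair in $\cA\times\cB$.

\medskip
\noindent$\Search(\cA,\cB)$:
\begin{enumerate}
\item If $\cA$ or $\cB$ has no member, return \emph{no}.
Otherwise, if some member is the empty set, return \emph{yes}.
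\item Give each $A\in\cA$ the key $r(A)$, and each $B\in\cB$ the key $\ell(B)-\frac12$.
Sort all the members together by key, breaking ties arbitrarily, and cut the result into two halves whose sizes differ by at most one.
Let $\cA_1,\cB_1$ be the parts of $\cA,\cB$ in the first half, and $\cA_2,\cB_2$ their parts in the second half.
Let $\cA_1'$ be the list of the sets $A'$ for $A\in\cA_1$.
\item Return \emph{yes} if one of the following four calls does, and \emph{no} otherwise:
\[
\Search(\cA_1,\cB_1),\quad \Search(\cA_2,\cB_2),\quad \Search(\cA_1',\cB_2),\quad \Search(\cB_2,\cA_1').
\]
\end{enumerate}

Say that a call has \emph{type} $(h,d)$ if $|\cA|+|\cB|\le2^h$ and every pair in $\cA\times\cB$ has at most $d$ intervals in total.
If $h=0$ or $d=0$, the call stops at Step~1.
If it reaches Step~3, then its first two recursive calls have type $(h-1,d)$ and its last two have type $(h,d-1)$.
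In particular, the procedure terminates.

\begin{lemma}\label{lem:correct}
$\Search(\cA,\cB)$ returns \emph{yes} if and only if $\cA\times\cB$ contains a good pair.
\end{lemma}

\begin{proof}
We use induction on the depth of the recursion.
Step~1 is correct because every pair involving the empty set is good.
In Step~2, a member $A\in\cA$ is placed before a member $B\in\cB$ exactly when $r(A)<\ell(B)$.
Hence $\cA_2\times\cB_1$ contains no good pair.
The first two calls take care of $\cA_1\times\cB_1$ and $\cA_2\times\cB_2$.
For a remaining pair $(A,B)\in\cA_1\times\cB_2$ we have $r(A)<\ell(B)$, so the first interval of $A$ misses $B$.
Thus $(A,B)$ is good if and only if $A'\cap B=\emptyset$.
By~\eqref{eq:good}, this means that $(A',B)$ or $(B,A')$ is good, which is what the last two calls test.
\end{proof}

\begin{lemma}\label{lem:time}
If $\cA$ and $\cB$ each consist of at most $n$ sets with at most $k$ intervals each, then $\Search(\cA,\cB)$ runs in time $\cO((6/\epsilon)^{2k}n^{1+\epsilon}\log n)$ for all $0<\epsilon\le1$.
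\end{lemma}

\begin{proof}
Sets are passed as pointers, so $\ell(X)$, $r(X)$ and $X'$ are available in constant time.
No call has more than $2n$ members.
Apart from recursion, a call of type $(h,d)$ therefore costs at most $2^h$ \emph{units}, where a unit is $\cO(\log n)$ operations.
Let $T(h,d)$ be the worst total cost of such a call, in units.
Then $T(h,d)\le2^h$ if $h=0$ or $d=0$, and otherwise
\[
T(h,d)\le 2^h+2\,T(h-1,d)+2\,T(h,d-1).
\]
We claim that $T(h,d)\le F$, where $F=(6/\epsilon)^d\,2^{(1+\epsilon)h}$.
This is clear if $h=0$ or $d=0$.
Otherwise, by induction on $h+d$, the three terms above are at most $\frac{\epsilon}{6}F$, $2^{-\epsilon}F$ and $\frac{\epsilon}{3}F$.
Their sum is $(2^{-\epsilon}+\frac{\epsilon}{2})F\le F$, because the function $2^{-\epsilon}+\frac\epsilon2$ is convex and equals $1$ at $\epsilon=0$ and at $\epsilon=1$.
The initial call has type $(h,2k)$ for some $h$ with $2^h<4n$, and the lemma follows.
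\end{proof}

\subsection{Back to split graphs}\label{sec:graphs}

The consequence for SETH uses the sparsification lemma of Impagliazzo, Paturi and Zane.

\begin{proposition}[\cite{IPZ01}]\label{prop:sparse}
For every $q$ and every $\eta>0$ there is a constant $C$ with the following property.
In time $2^{\eta t}t^{\cO(1)}$, any $q$-CNF formula on $t$ variables can be rewritten as a disjunction of at most $2^{\eta t}$ $q$-CNF formulas on the same variables, each with at most $Ct$ clauses.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=\binom n2$, the diameter is one.
Otherwise, identify $K$ with $\{1,\dots,|K|\}$ along the given ordering.
For $u=1,\dots,|K|$ and each neighbour $v\in S$ of $u$, extend the last interval in the list of $v$ if it ends at $u-1$, and append $[u,u]$ otherwise.
In time $\cO(m)$, this represents each $N(v)$ by its at most $k$ maximal intervals.
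Let $\mathcal N$ be the list of the sets $N(v)$, $v\in S$.
By Observation~\ref{obs:disjoint}, equivalence~\eqref{eq:good} and Lemma~\ref{lem:correct}, the diameter is three if $\Search(\mathcal N,\mathcal N)$ returns \emph{yes}, and two otherwise.
Lemma~\ref{lem:time} gives the first time bound.
The second follows on replacing $\epsilon$ by $\epsilon/2$ to absorb the factor $\log n$.
If $k=o(\log n)$, then $2^{\cO(k)}=n^{o(1)}$, so the time is quasi linear.

For the converse, assume that the stated algorithm exists.
Fix $c$, and let $\mathcal X,\mathcal Y$ be two lists of $p$ subsets of $U$, where $|U|\le c\log p$.
Build a split graph with clique $K=U\cup\{x,y\}$, where $x$ and $y$ are new.
Its stable set has a vertex with neighbourhood $X\cup\{x\}$ for each $X\in\mathcal X$, and a vertex with neighbourhood $Y\cup\{y\}$ for each $Y\in\mathcal Y$.
By Observation~\ref{obs:disjoint}, the diameter is three exactly when $\mathcal X\times\mathcal Y$ contains a disjoint pair.
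We have $n\geq p$ and $n+m=\cO(p\log p)$.
For large $p$ we also have $|K|\le c\log n+2\le k(n)$, so every ordering of $K$ is a $k(n)$-clique-interval ordering.
Hence OV is solved in time $\cO(p^{2-\delta/2})$ for every $c$, against the OV conjecture.

Finally, take a $q$-CNF formula on $t$ variables, with $t$ even without loss of generality, and apply Proposition~\ref{prop:sparse} with $\eta=\delta/8$.
For each resulting formula, let $U$ be its set of clauses.
For every assignment to the first $t/2$ variables, put in $\mathcal X$ the set of clauses in which it makes no literal true.
Define $\mathcal Y$ in the same way from the last $t/2$ variables.
The formula is satisfiable exactly when $\mathcal X\times\mathcal Y$ contains a disjoint pair.
Here $p=2^{t/2}$ and $|U|\le2C\log p$, so the previous paragraph applies.
The total time is $2^{\eta t}\,2^{(1-\delta/4)t}\,t^{\cO(1)}=\cO(2^{(1-\delta/9)t})$ for every $q$, against SETH.
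\end{proof}

The algorithm never uses the edges inside $K$.
Its time bound therefore remains valid if these edges are left out of the input and of the count $m$, as in the sparse representation of~\cite{DHV21}.
Also, $\epsilon$ occurs only in the analysis, so it may depend on $n$.
The choice $\epsilon=1/\log n$ gives the bound $\cO(m+n(6\log n)^{2k+1})$.

\section{Open problems}\label{sec:open}

Our recursion relies on the given ordering of the clique, as does the original algorithm.
It thus leaves untouched a question raised in~\cite{DHV21}: \emph{does quasi linear time suffice for $k=o(\log n)$ when no ordering is supplied?}
By Theorem~\ref{thm:main}, it would be enough to find, in quasi linear time, an ordering with $o(\log n)$ intervals per neighbourhood, even one that is far from optimal.

\end{document}
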